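\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\H{\mathcal H}
\def\F{\mathcal F_Q}
\def\S{\mathcal S}
\def\W{\mathcal W}
\def\eps{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[Stable charged drops]{Stable equilibria of charged liquid drops:
Rayleigh's bound and rigidity of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stable equilibria of a charged conducting drop in $\R^3$, with no
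assumption of closeness to a ball. We prove that the electrostatic energy of a
stable drop of any shape is at most twice its area, with equality only for the
ball carrying Rayleigh's charge. Among star-shaped drops, and more generally
under a bound on the area growth, the ball is the only stable equilibrium when
the charge is small, and there is none when the charge is large. The proof rests
on density and regularity estimates which follow from stability alone.
\end{abstract}

\maketitle

\section{Introduction}

In Rayleigh's model, a conducting drop $E\subset\R^3$ with charge $Q>0$ has energy
\begin{equation}\label{F}
\F(E):=P(E)+W(E),\qquad
W(E):=Q^2\min_{\rho(E)=1}\iint\frac{d\rho(x)\,d\rho(y)}{|x-y|},
\end{equation}
where $P$ is the perimeter and $\rho$ is a positive measure. Goldman, Novaga and
Ruffini \cite{GNR1} raised the problem of characterizing the sets which are
stable for \eqref{F} at fixed volume. They showed that $\F$ has no local
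minimizer in the $L^1$ or Hausdorff topology. They also showed that, among sets
with interior and exterior tangent balls of radius $\delta$, the ball is minimal
if $Q$ is small in terms of $\delta$. Their first result leads one to consider
stability under smooth deformations.

\begin{definition}
A \emph{drop} is the closure $E$ of a bounded open set with smooth boundary, not
necessarily connected. It is \emph{stable} if
\[
\frac{d}{dt}\F(\Phi_t(E))\Big|_{t=0}=0\qquad\text{and}\qquad
\frac{d^2}{dt^2}\F(\Phi_t(E))\Big|_{t=0}\ge0
\]
for every smooth family of diffeomorphisms with $\Phi_0=\mathrm{id}$ and
$|\Phi_t(E)|=|E|$.
\end{definition}

A drop which is a local minimizer in some $C^k$ topology is stable. The purpose
of this paper is to describe the stable drops, including those far from a ball.

\subsection{Description of the model}
Let $\Sigma=\pa E$, let $\sigma$ be its area measure, and let
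$G(z)=1/(4\pi|z|)$. We write $\mu$ for the optimal measure in \eqref{F},
multiplied by $\sqrt{4\pi}\,Q$, so that $W=\iint G(x-y)\,d\mu\,d\mu$. Then
$\mu=f\sigma$, where $f$ is the strength of the electric field. The equilibrium
condition is
\begin{equation}\label{EL}
H-f^2=\lambda\qquad\text{on }\Sigma .
\end{equation}
Here $H$ is the sum of the principal curvatures and the constant $\lambda$ is
the pressure in the drop.

Rayleigh \cite{Ray} found that a ball is stable exactly when
\[
Q\le Q_R:=\sqrt{6|E|}.
\]
For a ball this says that the ratio $W/2P$, the fissility of Bohr and Wheeler
\cite{BW}, is at most one. In experiments, a drop pushed beyond this limit does
not settle into a new shape. It forms sharp tips, associated with Taylor's cones
\cite{Tay}, and emits jets. Rayleigh's computation only excludes the ball,
and \eqref{EL} has other solutions: infinitely many branches bifurcate from the
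balls \cite{FF}. Some oblate solutions with $Q>Q_R$ are even stable under
axisymmetric perturbations \cite{BS}, although a formal expansion shows that
they are unstable under general ones \cite{NB}. To our knowledge, it was not
known whether stable drops can carry an arbitrarily large charge, nor whether
weakly charged stable drops must be round.

\subsection{Main results of the paper}
Our first result extends Rayleigh's bound, in its energy form, to all shapes.

\begin{theorem}\label{thA}
Every stable drop $E$ is connected and satisfies
\[
W(E)\le 2P(E).
\]
Equality holds if and only if $E$ is a ball and $Q=Q_R$. Moreover $\lambda\ge0$,
so that $H\ge f^2>0$ on $\Sigma$.
\end{theorem}

For the next results we say that $E$ has \emph{area growth} $\Theta$ if
\begin{equation}\label{growth}
\sigma(B_s(x))\le\Theta s^2\qquad\text{for all }x\in\R^3,\ s>0.
\end{equation}
This scale invariant condition is the usual one in the theory of stable minimal
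surfaces \cite{SS}. It allows thin spikes, thin necks, large curvature and large
diameter.

\begin{theorem}\label{thB}
For every $\Theta$ there is $C=C(\Theta)$ such that every stable drop with area
growth $\Theta$ either is a ball with $Q\le Q_R$, or satisfies
\[
\frac1C\le\frac Q{Q_R}\le C,\qquad \frac{W(E)}{P(E)}\le 2-\frac1C,\qquad
\frac{P(E)}{P(B_E)}\ge1+\frac1C,\qquad \diam(E)^3\le C|E| ,
\]
where $B_E$ is a ball with the volume of $E$.
\end{theorem}

We call a drop \emph{star-shaped} if $x\cdot\nu>0$ on $\Sigma$ for some choice
of the origin, $\nu$ being the outer normal. Convex drops are star-shaped. By
\cite{MN}, the ball does not minimize $\F$ among star-shaped drops for any $Q>0$.
For stable star-shaped drops, Theorem \ref{thA} implies \eqref{growth} with
$\Theta=4\pi$, and we obtain:

\begin{corollary}\label{corB}
There are universal constants $0<q_0<q_1$ such that, among star-shaped drops,
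the ball is the only stable one if $Q\le q_0Q_R$, and none is stable if
$Q\ge q_1Q_R$.
\end{corollary}

At small scales the electrostatic energy can dominate the perimeter. For this
reason, density estimates and a bound on $f$ are built into the admissible class
in \cite{GNR1}. The main step towards Theorem \ref{thB} is that stability
provides estimates of this kind.

\begin{theorem}\label{thC}
Let $E$ be a stable drop with area growth $\Theta$. There is $C=C(\Theta)$ such
that for all $x\in\Sigma$ and $0<s\le\diam E$:
\begin{itemize}
\item[(i)] $\sigma(B_s(x))\ge s^2/C$;
\item[(ii)] $\mu(B_s(x))\le Cs^{3/2}$;
\item[(iii)] if $\mu(B_s(x))\le s^{3/2}/C$, then $f(x)\le Cs^{-2}\mu(B_s(x))$.
\end{itemize}
\end{theorem}

By (i), a stable drop has no thin jets and no tiny droplets attached to it.
The exponent $3/2$ is that of Taylor's cone, on which $f\sim|x|^{-1/2}$. Thus the
charge never concentrates faster than on Taylor's cone, and the field can only be
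large where it concentrates at this rate.

We expect that every stable drop is a ball, but we do not prove this. We leave
open the bounded range of charges in Theorem \ref{thB}, and the removal of
\eqref{growth}. The constants are obtained by compactness and are not explicit.

Let us compare these results with the literature. The ball is known to be
minimal for small charge among convex sets and among small Lipschitz
perturbations \cite{GNR2,Pru}. It is also minimal for small charge in modified
models, with an entropic term \cite{MN,DHV,MV} or a more singular kernel
\cite{GNR3}, and for the critical kernel the exact threshold is known
\cite{MNR,LS}. In Gamow's model, where the charge is uniform, the minimizers are
now completely classified \cite{CG}. These results compare the drop with
competitors of lower energy. For \eqref{F} such competitors always exist, so we
can only use the second variation. We average it over families of deformations,
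an idea which goes back to Lawson and Simons \cite{LaSi}, and we let the charge
move with the drop. Linear maps give Theorem \ref{thA}, and localized rotations
give a local form of it. A thin part of a connected drop would violate this
local inequality, by a divergence of the same type as in Wiener's criterion.

The paper is organized as follows. Section \ref{s2} collects the variation
formulas. Theorem \ref{thA} is proved in Section \ref{s3}, Theorem \ref{thC} in
Sections \ref{s4} and \ref{s5}, and Theorem \ref{thB} in Section \ref{s6}.

\section{First and second variation}\label{s2}

In this section $E$ is a stable drop. The potential $u=G*\mu$ is equal to a
constant $U$ on $E$, and $W=U\mu(\Sigma)$. We set $v:=U-u$. Then $v\ge0$,
$v=0$ on $E$, $\Delta v=\mu$, and $f=\pa_\nu v$ from the outside. We view the
second fundamental form $A$ as a symmetric $3\times3$ matrix with $A\nu=0$, and
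put $\mathring A=A-\frac H2(I-\nu\otimes\nu)$.

The drop $rE$ is stable for the charge $r^{3/2}Q$. Under this scaling $H$, $f^2$
and $\lambda$ are divided by $r$, the function $v$ is multiplied by $r^{1/2}$,
and \eqref{growth} is preserved.

The derivative of $\F$ along a deformation with normal velocity $\phi$ is
$\int(H-f^2)\phi\,d\sigma$, which gives \eqref{EL}. By Rellich's identity, for
every smooth compactly supported vector field $X$,
\begin{equation}\label{weak}
\int\dive_\Sigma X\,d\sigma=\lambda\int X\cdot\nu\,d\sigma
+\int_{\R^3}\big(|\nabla v|^2\dive X-2\nabla v\cdot(\nabla X)\nabla v\big)\,dx .
\end{equation}
Dilations at fixed charge give
\begin{equation}\label{poh}
3\lambda|E|=2P-W .
\end{equation}

Since $H-f^2$ is constant, its derivative along a deformation depends only on
$\phi$. We call it $L\phi$. The derivative $\dot u$ of the potential is harmonic
outside $E$, has zero total flux, and $\dot u-f\phi$ is constant on $\Sigma$.
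The derivative of $f$ is $-\pa_\nu\dot u-Hf\phi$. Hence
\[
L\phi=-\Delta_\Sigma\phi-|A|^2\phi+2Hf^2\phi+2f\pa_\nu\dot u .
\]
The operator $L$ is symmetric. The second derivative of $\F$ along a volume
preserving deformation is $\S(\phi):=\int\phi L\phi\,d\sigma$, and stability
means that $\S(\phi)\ge0$ whenever $\int\phi\,d\sigma=0$. Since
$\int f\phi\,\pa_\nu\dot u\,d\sigma=-\int_{E^c}|\nabla\dot u|^2$, we have
\begin{equation}\label{loc}
\S(\phi)\le\S_0(\phi):=\int|\nabla\phi|^2-(|A|^2-2Hf^2)\phi^2\,d\sigma .
\end{equation}
If $\psi_1,\psi_2\ge0$ are nonzero and have disjoint supports, some
$\psi_1-t\psi_2$ has mean zero. Therefore
\begin{equation}\label{two}
\max\{\S_0(\psi_1),\S_0(\psi_2)\}\ge0 .
\end{equation}
On the unit ball $f^2=W/P=2Q^2/Q_R^2=:\beta$, and on spherical harmonics of
degree $j\ge1$
\begin{equation}\label{spec}
L=(j-1)(j+2-2\beta).
\end{equation}
This is Rayleigh's criterion.

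The next lemma compares $W$ with the energy of the transported charge.

\begin{lemma}\label{transport}
Let $\Phi_t$ be a smooth family of diffeomorphisms with $\Phi_0=\mathrm{id}$, and
\[
\W(t):=\iint G(\Phi_t(x)-\Phi_t(y))\,d\mu(x)\,d\mu(y).
\]
Let $\mu_t$ be the pull-back to $\Sigma$ of the charge of $\Phi_t(E)$, and
$\dot\mu$ its derivative at $t=0$. Then
\[
\W''(0)=\frac{d^2}{dt^2}W(\Phi_t(E))\Big|_{t=0}+2\|\dot\mu\|^2,\qquad
\|\dot\mu\|^2:=\iint G\,d\dot\mu\,d\dot\mu=\|\dot\mu\|_{\dot H^{-1}(\R^3)}^2 .
\]
If $\dot\mu=0$, then $\W(t)=W(\Phi_t(E))+O(t^4)$.
\end{lemma}

\begin{proof}
For the kernel $G(\Phi_t(x)-\Phi_t(y))$, the potential of $\mu_t$ is constant on
$\Sigma$. As $\mu-\mu_t$ has zero mass, $\W(t)-W(\Phi_t(E))$ is the energy of
$\mu-\mu_t$ for this kernel. It remains to expand in $t$.
\end{proof}

We shall often use the truncated potential at $x\in\Sigma$,
\begin{equation}\label{p}
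p(x,s):=\int_{B_s(x)}G(x-y)\,d\mu(y)
=\frac{\mu(B_s(x))}{4\pi s}+\int_0^s\frac{\mu(B_t(x))}{4\pi t^2}\,dt .
\end{equation}

\begin{lemma}\label{harnack}
Let $x\in\Sigma$ and let $u^{x,s}$ be the potential of the charge outside
$B_s(x)$. With a universal $C$:
\begin{itemize}
\item[(a)] $v\le Cp(x,s)$ in $B_{s/2}(x)$;
\item[(b)] $p(y,s/2)\le Cp(x,s)$ for $y\in\Sigma\cap B_{s/2}(x)$;
\item[(c)] $p(x,s)\le C\int_{B_s(x)}G(y-z)\,d\mu(z)$ for
$y\in\Sigma\cap B_{s/2}(x)$;
\item[(d)] $s|\nabla u^{x,s}(x)|+s^2|\nabla^2u^{x,s}(x)|\le Cp(x,s)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $U-u^{x,s}=v+G*(\mu|_{B_s(x)})$ is nonnegative and harmonic in
$B_s(x)$, and equals $p(x,s)$ at $x$. Apply Harnack's inequality and the
interior derivative estimates.
\end{proof}

\section{Rayleigh's bound for arbitrary shapes}\label{s3}

In this section we test stability with volume preserving linear maps. Let
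$\mathcal M$ be the space of traceless symmetric $3\times3$ matrices, with an
orthonormal basis $M_1,\dots,M_5$. For $M\in\mathcal M$ take $\Phi_t=e^{tM}$.
The normal velocity is $\phi_M=\nu\cdot Mx$, and we write $\dot\mu_M$ for the
measure in Lemma \ref{transport}.

\begin{lemma}
For a stable drop,
\begin{gather}
\sum_{i=1}^5\big(\S(\phi_{M_i})+2\|\dot\mu_{M_i}\|^2\big)=\frac43(2P-W),
\label{trace}\\
L\phi_M=-2M:\mathring A+2\lambda\,\nu\cdot M\nu-2f\,\frac{d\dot\mu_M}{d\sigma}.
\label{LM}
\end{gather}
\end{lemma}

\begin{proof}
With $\omega=(x-y)/|x-y|$ we have
\begin{equation}\label{PW}
P(e^{tM}E)=\int|e^{-tM}\nu|\,d\sigma,\qquad
\W(t)=\iint|e^{tM}\omega|^{-1}G(x-y)\,d\mu\,d\mu .
\end{equation}
For a unit vector $\omega$, the second derivative of $|e^{tM}\omega|^s$ at $t=0$
is $2s|M\omega|^2+s(s-2)(\omega\cdot M\omega)^2$. Moreover
$\sum_i|M_i\omega|^2=\frac53$ and $\sum_i(\omega\cdot M_i\omega)^2=\frac23$.
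The sum of the five second derivatives is thus $\frac23s(s+3)$, whatever
$\omega$ is. Taking $s=\pm1$ and using Lemma \ref{transport} gives \eqref{trace}.

Along $e^{tM}$, the first fundamental form has derivative $2M$, and the second
one is divided by $|e^{-tM}\nu|$. So $\dot H=-2M:A+H\,\nu\cdot M\nu$. By
\eqref{PW}, $\dot f=d\dot\mu_M/d\sigma+f\,\nu\cdot M\nu$. Now \eqref{LM} follows
from $L\phi_M=\dot H-2f\dot f$, from $M:A=M:\mathring A-\frac H2\nu\cdot M\nu$,
and from \eqref{EL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
All terms on the left of \eqref{trace} are nonnegative. So $W\le2P$, and
$\lambda\ge0$ by \eqref{poh}. Hence $H\ge f^2$. The complement of $E$ has no
bounded component, since $H<0$ at the point of such a component farthest from
the origin. By Hopf's lemma, $f>0$.

Suppose that $E$ has a component $E_1$ with $E_2=E\setminus E_1\ne\emptyset$.
Translate $E_1$ by $te_i$, keeping $E_2$ fixed. The perimeter does not change,
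and $\W$ is a harmonic function of the translation vector. Summing over
$i=1,2,3$ in Lemma \ref{transport}, stability forces $\dot\mu=0$ for each $i$.
Differentiating the condition that the potential is constant on the drop, we
find that $\nabla G*(\mu|_{E_2})$ is constant on $\pa E_1$, hence in $E_1$. Then
$G*(\mu|_{E_2})$ is affine in the connected set $\R^3\setminus E_2$. This is
impossible, as it is positive and vanishes at infinity. Thus $E$ is connected,
and so is $\Sigma$.

If $W=2P$, then $\lambda=0$, $\dot\mu_{M_i}=0$ and $\S(\phi_{M_i})=0$. As
$\phi_{M_i}$ minimizes $\S$ among functions of mean zero, $L\phi_{M_i}$ is
constant. By \eqref{LM}, the matrix $\mathring A$ is constant on $\Sigma$. It
annihilates every normal vector, so it vanishes. Hence $E$ is a ball, and
$Q=Q_R$. The converse follows from \eqref{spec}.
\end{proof}

\begin{lemma}\label{star}
A stable star-shaped drop has area growth $4\pi$.
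\end{lemma}

\begin{proof}
The surfaces $t\Sigma$, $t\ge1$, foliate the exterior of $E$. Their unit normal
field $N$ satisfies $\dive N\ge0$ by Theorem \ref{thA}. The divergence theorem in
$B_s(x)\setminus E$ gives $\sigma(B_s(x))\le\H^2(\pa B_s(x))$.
\end{proof}

\begin{remark}
In $\R^d$ the sum of the second derivatives of $|e^{tM}\omega|^s$ is
$\frac{d-1}ds(s+d)$. For the kernel $|x-y|^{-\alpha}$, $0<\alpha<d$, the same
proof shows that $\alpha(d-\alpha)W\le(d+1)P$ for every drop which is locally
minimal among its volume preserving linear images.
\end{remark}

\section{Density estimates}\label{s4}

In this section we prove parts (i) and (ii) of Theorem \ref{thC}. We start with
a local form of the inequality $W\le2P$, which does not require \eqref{growth}.

\begin{proposition}\label{local}
There are universal constants $C,\eps_0>0$ such that, for every stable drop and
all $x_0\in\R^3$, $s>0$,
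\[
\int_{B_s(x_0)}p(x,s)\,d\mu(x)\le C\int e^{-\eps_0|x-x_0|/s}\,d\sigma(x).
\]
\end{proposition}

\begin{proof}
By scaling we take $s=2$. Fix a nonzero, smooth, radially nonincreasing function
$\tilde\chi\ge0$ with compact support in the unit ball of $\R^5$. Let
$\chi(x)=\int_{\R^2}\tilde\chi(x,x')\,dx'$ for $x\in\R^3$. The radial functions
$\Gamma=\chi*\chi$ and $\tilde\Gamma=\tilde\chi*\tilde\chi$ satisfy
$\Gamma(r)=2\pi\int_r^\infty t\,\tilde\Gamma(t)\,dt$. Moreover $\tilde\Gamma$ is
nonincreasing and $\tilde\Gamma''(0)=-\frac15\int|\nabla\tilde\chi|^2<0$. Hence,
for some $c>0$ and $r_0\in(0,1)$,
\begin{equation}\label{k}
k(r):=\frac{(\Gamma'/r)'}{\pi r^2}=-\frac{2\tilde\Gamma'(r)}{r^2}\ge0,
\qquad k(r)\ge\frac cr\quad\text{for }r\le r_0 .
\end{equation}

\noindent{\it Step 1: localized rotations.}
For $a\in\R^3$ let $g_a=\nabla\chi(\cdot-a)$. The fields $X_j=g_a\times e_j$,
$j=1,2,3$, are divergence free and supported in $B_1(a)$. Along their flows, the
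second derivative of $P$ is at most $C\sigma(B_1(a))$. Write $z=x-y$ and
\[
Z_a=\sum_j(\nabla X_j)X_j=\sum_j\dive(X_j\otimes X_j).
\]
We have $\sum_j(\xi\times e_j)^{\otimes2}=|\xi|^2I-\xi^{\otimes2}$, and
$\Delta G(z)=0$ for $z\ne0$. So the sum of the three values of $\W''(0)$ is
$-\iint k_a\,d\mu\,d\mu$, where
\[
k_a(x,y)=\nabla^2G(z):(g_a(x)-g_a(y))^{\otimes2}-\nabla G(z)\cdot(Z_a(x)-Z_a(y)).
\]
By stability and Lemma \ref{transport},
\begin{equation}\label{ka}
\iint k_a\,d\mu\,d\mu\le C\sigma(B_1(a)).
\end{equation}

\noindent{\it Step 2: averaging.}
We integrate \eqref{ka} against $m(a)=e^{-\eps|a-x_0|}$, with $\eps\in(0,1)$. The
right-hand side is at most $C\int m\,d\sigma$. Note that $\int Z_a(x)\,da=0$ and
\[
\int(g_a(x)-g_a(y))^{\otimes2}\,da=2\nabla^2\Gamma(z)-2\nabla^2\Gamma(0).
\]
Since $\nabla^2G(z)=(3z\otimes z-|z|^2I)/(4\pi|z|^5)$, it follows that
$\int k_a\,da=k(|z|)$.

If $|z|<2$, then $|k_a|\le C/|z|$, and $k_a=0$ unless $|a-x|<3$. Hence
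\[
\int m(a)k_a(x,y)\,da\ge m(x)\Big(k(|z|)-\frac{C\eps}{|z|}\Big).
\]
If $|z|\ge2$, at most one of $x,y$ lies in $B_1(a)$. By symmetry, these pairs
contribute
\[
2\int\big(T(x):\nabla^2u^{x,2}(x)-Y(x)\cdot\nabla u^{x,2}(x)\big)\,d\mu(x),
\]
where $T(x)=\int m(a)g_a(x)^{\otimes2}\,da$ and $Y(x)=\int m(a)Z_a(x)\,da$. Now
$|Y|\le C\eps m$, and $T$ differs from a multiple of the identity by at most
$C\eps m$. As $u^{x,2}$ is harmonic near $x$, Lemma \ref{harnack}(d) bounds this
contribution in absolute value by $C\eps\int m\,p(\cdot,2)\,d\mu$. With \eqref{k}
we get
\begin{equation}\label{abs}
\int m\,p(\cdot,r_0)\,d\mu\le C\eps\int m\,p(\cdot,2)\,d\mu+C\int m\,d\sigma .
\end{equation}

\noindent{\it Step 3: absorption.}
Tile $\R^3$ by cubes of diameter $r_0/2$, with centers $a_i$ and charges $q_i$.
Using $2q_iq_j\le q_i^2+q_j^2$ for cubes at distance less than $2$,
\[
\int m(x)\,\mu(B_2(x))\,d\mu(x)\le C\sum_im(a_i)q_i^2
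\le C\int m\,p(\cdot,r_0)\,d\mu .
\]
Since $p(x,2)\le p(x,r_0)+C\mu(B_2(x))$, we obtain
$\int m\,p(\cdot,2)\,d\mu\le C\int m\,p(\cdot,r_0)\,d\mu$. For a small universal
$\eps$, the first term on the right of \eqref{abs} can therefore be absorbed.
\end{proof}

From now on $E$ is a stable drop with area growth $\Theta$, and the positive
constants $c,C$ depend only on $\Theta$ unless stated otherwise. We set
\[
D:=\diam E,\qquad s_0:=\min\{D,1/\lambda\}.
\]
As $\Sigma$ is connected, it contains points at every distance $t\le D/2$ from
any $x\in\Sigma$.

\begin{corollary}\label{frost}
For all $x\in\Sigma$ and $s>0$ we have $\mu(B_s(x))\le Cs^{3/2}$ and
$p(x,s)\le Cs^{1/2}$. Moreover $v\le C\dist(\cdot,\Sigma)^{1/2}$.
\end{corollary}

\begin{proof}
For $y\in\Sigma\cap B_s(x)$ we have $p(y,2s)\ge\mu(B_s(x))/(8\pi s)$. Proposition
\ref{local} and \eqref{growth} give $\mu(B_s(x))^2\le Cs^3$. The rest follows
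from \eqref{p} and Lemma \ref{harnack}(a).
\end{proof}

The next lemma says that a charged piece of the drop cannot be isolated.

\begin{lemma}\label{wiener}
Given $b,\tau,\Lambda>0$, there is $T=T(\Theta,b,\tau,\Lambda)$ such that, if
$x\in\Sigma$, $p(x,\tau)\ge b$ and $D\ge T$, then $p(x,T)>\Lambda$.
\end{lemma}

\begin{proof}
Here constants may also depend on $b$. For each integer $j\in[\tau,D/2]$ choose
$y_j\in\Sigma$ with $|y_j-x|=j$. By Lemma \ref{harnack}(b), $p(y_j,4j)\ge c_1>0$.
By Corollary \ref{frost}, $p(y_j,\rho)\le c_1/2$ for a fixed $\rho>0$. Therefore
\[
\int_{B_{4j}(y_j)}\frac{d\mu(z)}{1+|z-y_j|}\ge c .
\]
Let $n\in[\tau,D/4]$ be an integer and sum over $n<j\le2n$. Since
$|z-y_j|\ge\big||z-x|-j\big|$, we find $cn\le C\log(n+1)\,\mu(B_{10n}(x))$. We
conclude by \eqref{p}, because $\sum1/(n\log(n+1))$ diverges.
\end{proof}

\begin{proposition}\label{density}
For $x_0\in\Sigma$ and $s\le s_0$ we have $\sigma(B_s(x_0))\ge cs^2$.
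\end{proposition}

\begin{proof}
If not, there is a sequence of drops with $x_0=0$, $s_0\ge1$ and
$\sigma(B_1)\to0$. We omit the index. Let $r$ be the largest radius with
$\sigma(B_r)\ge\Theta r^3$. By \eqref{growth}, $r\le1$, and so $r\to0$.
Rescaling $B_r$ to $B_1$, we may assume that
\[
\sigma(B_1)=\delta\to0,\qquad\sigma(B_t)\le\delta t^3\ \text{ for }t\ge1,
\qquad s_0\to\infty .
\]

\noindent{\it Step 1: a point of low potential.}
By the Besicovitch covering theorem, the set of $x\in\Sigma\cap B_1$ such that
$\mu(B_t(x))>\kappa\,\sigma(B_t(x))$ for some $t\le1$ has area at most
$C\mu(B_2)/\kappa$. Choose $\kappa=2C\mu(B_2)/\delta$, take
$x\in\Sigma\cap B_1$ outside this set, and put $a=\Theta\kappa$. Then
$\mu(B_t(x))\le at^2$ for $t\le1$. By Lemma \ref{harnack}(b) and Proposition
\ref{local},
\[
p(x,4)\,\mu(B_2)\le C\int_{B_2}p(y,8)\,d\mu(y)\le C\delta .
\]
Hence, for some $\Lambda=\Lambda(\Theta)\ge1$,
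\begin{equation}\label{low}
p(x,t)\le\min\{at,\Lambda/a\}\qquad\text{for }t\le1 .
\end{equation}

\noindent{\it Step 2: monotonicity.}
Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,\frac12]$ and
$\zeta=0$ on $[1,\infty)$. Put
\[
I(t)=t^{-2}\int\zeta(|y-x|/t)\,d\sigma(y),\qquad X_t(y)=\zeta(|y-x|/t)(y-x).
\]
As $\zeta'\le0$, we have $I'(t)\ge-t^{-3}\int\dive_\Sigma X_t\,d\sigma$. By
Caccioppoli's inequality and Lemma \ref{harnack}(a),
$\int_{B_t(x)}|\nabla v|^2\le Ct\,p(x,4t)^2$. So \eqref{weak} gives
\[
I'(t)\ge-C\lambda-Ct^{-2}p(x,4t)^2 .
\]
Now $I(0^+)\ge\pi/4$, while $I(\delta^{1/4})\le8\delta^{1/2}$ and $\lambda\to0$.
Therefore, for some $c_1=c_1(\Theta)\in(0,1)$,
\begin{equation}\label{drop}
\int_0^{4\delta^{1/4}}\frac{p(x,t)^2}{t^2}\,dt\ge c_1 .
\end{equation}
By \eqref{low} this forces $a\to\infty$.

\noindent{\it Step 3: conclusion.}
Dilate the drop by the factor $a^2$. Then \eqref{low} and \eqref{drop} give
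\[
p(x,t)\le\min\{t,\Lambda\}\ \text{ for }t\le a^2,\qquad
\int_0^{a^2}\frac{p(x,t)^2}{t^2}\,dt\ge c_1 .
\]
Let $\tau=4\Lambda^2/c_1$. The intervals $(0,c_1/4)$ and $(\tau,a^2)$ contribute
at most $c_1/4$ each. As $p$ is nondecreasing in $t$, it follows that
$p(x,\tau)^2\ge c_1^2/8$. Lemma \ref{wiener} gives $p(x,T)>\Lambda$ for some
$T=T(\Theta)$. This is a contradiction as soon as $a^2\ge T$.
\end{proof}

\section{Regularity of the charge density}\label{s5}

In this section we show that the field is bounded where the charge is small, and
then that $s_0$ is comparable to the diameter.

\begin{lemma}\label{holder}
There is $\gamma=\gamma(\Theta)>0$ such that, for $x\in\Sigma$ and
$t\le s\le s_0$,
\[
p(x,s)\le C\,\frac{\mu(B_s(x))}s,\qquad
\sup_{B_t(x)}v\le C\Big(\frac ts\Big)^\gamma\sup_{B_s(x)}v .
\]
\end{lemma}

\begin{proof}
Integrate Lemma \ref{harnack}(c) in $y$ against $\sigma|_{B_{s/2}(x)}$. This
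measure has mass at least $cs^2$ by Proposition \ref{density}, and potential at
most $Cs$ by \eqref{growth}. This gives the first bound. The mean $\bar v(t)$ of
$v$ on $\pa B_t(x)$ is the last term in \eqref{p}, with $t$ in place of $s$. So
the first bound gives $\bar v\le Ct\bar v'$, whence
$\bar v(t)\le(t/s)^\gamma\bar v(s)$. Finally
$\sup_{B_{t/2}(x)}v\le C\bar v(t)$, as $v$ is nonnegative and subharmonic.
\end{proof}

Let $K$ be relatively closed in $B_1$. We say that $K$ has \emph{mean curvature
at most $2$} if every smooth region which contains $K$ near a point $z\in K$,
and has $z$ on its boundary, has mean curvature at most $2$ at $z$. This holds
for $K=E\cap B_1$ if $H\le2$ on $\Sigma\cap B_1$. It also holds for the support
of a stationary $2$-varifold: by the maximum principle \cite[Theorem 1]{Whi},
such a support cannot touch from inside the boundary of a smooth region at a
point of positive mean curvature.

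\begin{lemma}\label{barrier}
Let $K\ni0$ have mean curvature at most $2$. Let $w:\overline B_{1/2}\to[0,1]$ be
continuous, zero on $K$ and harmonic off $K$. Then $w(y)\le C_0|y|$, with $C_0$
universal.
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,K)$ and $g(t)=40(1-e^{-3t})$. It suffices to show that
$w\le g(d)+4|y|^2$. Otherwise the difference has a positive maximum $m$, at an
interior point $y\notin K$. Near $y$, the smooth function
$\phi=g^{-1}(w-4|\cdot|^2-m)$ satisfies $\phi\le d$, with equality at $y$. Let
$z\in K$ be nearest to $y$ and let $e=(y-z)/|y-z|$. Since $d$ is $1$-Lipschitz
and $d(y+te)\le d(y)+t$ for small $|t|$, we have $\nabla\phi(y)=e$ and
$\pa_{ee}\phi(y)\le0$. Near $z$, the set $K$ lies in
$\{\phi(\cdot+y-z)\le\phi(y)\}$. So
$\Delta\phi\le\Delta\phi-\pa_{ee}\phi\le2$ at $y$. As $d(y)\le\frac12$, we reach
the contradiction
\[
-24=\Delta(g\circ\phi)(y)\le2g'(d(y))+g''(d(y))\le-120e^{-3/2}<-24 .\qedhere
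\]
\end{proof}

\begin{proposition}\label{epsreg}
There is $\eps=\eps(\Theta)>0$ such that, if $x\in\Sigma$, $s\le s_0$ and
$\mu(B_s(x))\le\eps s^{3/2}$, then $f(x)\le Cs^{-2}\mu(B_s(x))$.
\end{proposition}

\begin{proof}
For $y\in\Sigma$ let $\omega(y,t)=t^{-1/2}\sup_{B_t(y)}v$. Fix
$\theta\in(0,\frac14)$ with $C_0\theta^{1/2}<\frac12$.

\noindent{\it Step 1: decay.}
We claim that there is $\eps_1=\eps_1(\Theta)\in(0,\frac14)$ such that
\begin{equation}\label{decay}
t\le\eps_1s_0,\quad\omega(y,t)\le\eps_1\qquad\Longrightarrow\qquad
\omega(y,\theta t)\le\tfrac12\omega(y,t).
\end{equation}
Otherwise we have counterexamples $E_n$ with $y=0$, $t=1$, $s_0\to\infty$ and
$m_n:=\sup_{B_1}v_n\to0$. By \eqref{growth}, a subsequence of $\Sigma_n$ converges
to a varifold in $B_1$. It is stationary by \eqref{weak} and Caccioppoli's
inequality. By Proposition \ref{density}, its support $K$ is the local Hausdorff
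limit of $\Sigma_n$. By Lemma \ref{holder} and interior estimates, a subsequence
of $v_n/m_n$ converges locally uniformly in $B_1$ to a function $w$ which vanishes
on $K$ and is harmonic off $K$. Lemma \ref{barrier} gives
$\sup_{B_\theta}w\le C_0\theta<\frac12\theta^{1/2}$. So \eqref{decay} holds for
large $n$, a contradiction.

\noindent{\it Step 2: bound on the field.}
Scale so that $\eps_1s=1$. Then $\lambda\le\frac14$. By Lemmas \ref{harnack}(a)
and \ref{holder},
\[
m:=\sup_{B_1(x)}v\le C\mu(B_s(x))\le C\eps .
\]
For small $\eps$ we may iterate \eqref{decay}. We get $\omega(y,t)\le Cm$ for all
$y\in\Sigma\cap B_{1/2}(x)$ and $t\le\frac12$.

Let $y$ maximize $f(y)^2(\frac12-|y-x|)$ on $\Sigma\cap\overline B_{1/2}(x)$, and
suppose that the maximum is at least $1$. Put $t=1/(2f(y)^2)$. On
$\Sigma\cap B_t(y)$ we have $f^2\le1/t$, hence $H\le2/t$. Lemma \ref{barrier},
applied in $B_t(y)$, gives
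\[
f(y)\le C_0t^{-1/2}\omega(y,t)\le C\eps f(y).
\]
This is false for small $\eps$. Thus $f^2\le4$ and $H\le5$ on
$\Sigma\cap B_{1/4}(x)$. Lemma \ref{barrier} in $B_{1/4}(x)$ now yields
$f(x)\le Cm$.
\end{proof}

\begin{proposition}\label{diam}
We have $\lambda D\le C$.
\end{proposition}

\begin{proof}
We may scale so that $\lambda=1$, and assume that $D\ge R$, where $R=R(\Theta)$
is large. Then $s_0=1$. We claim that every ball $B_R(x)$, $x\in\Sigma$, contains
a point $y\in\Sigma$ with $f(y)^2>\frac18$. If not, on $\Sigma\cap B_R(x)$
\[
|A|^2-2Hf^2\ge H\Big(\frac H2-2f^2\Big)\ge\frac14 .
\]
Take $x_1=x$ and $x_2\in\Sigma$ with $|x_2-x|=R/2$. Let $\psi_i$ be cutoff
functions with support in $B_{R/4}(x_i)$, equal to $1$ on $B_{R/8}(x_i)$, with
$|\nabla\psi_i|\le C/R$. By \eqref{growth}, $\int|\nabla\psi_i|^2d\sigma\le C$. By
Proposition \ref{density} and connectedness, $\int\psi_i^2\,d\sigma\ge cR$. For
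large $R$ this contradicts \eqref{two}.

By Proposition \ref{epsreg}, the point $y$ satisfies $\mu(B_1(y))\ge c$. Hence
$\mu(B_{R+1}(x))\ge c$ for every $x\in\Sigma$. A covering argument and
\eqref{growth} give $P\le C\mu(\Sigma)$. Connectedness gives $\mu(B_t(x))\ge ct$
for $R+1\le t\le D/2$, so that $U=p(x,2D)\ge c\log D-C$. Since
$U\mu(\Sigma)=W\le2P$ by Theorem \ref{thA}, we conclude that $D\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Proposition \ref{diam} says that $s_0\ge cD$. So the theorem follows from
Proposition \ref{density}, Corollary \ref{frost} and Proposition \ref{epsreg}.
\end{proof}

For later use we note that
\begin{equation}\label{sizes}
cD^2\le P\le CD^2,\qquad0\le\lambda\le C/D,\qquad U\le CD^{1/2}.
\end{equation}

\section{Rigidity of the ball}\label{s6}

In this section we prove Theorem \ref{thB}. All sequences consist of stable drops
with area growth $\Theta$, and we pass to subsequences without comment.

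\begin{proposition}\label{deficit}
There is $\eta=\eta(\Theta)>0$ such that $E$ is a ball if
$P(E)\le(1+\eta)P(B_E)$.
\end{proposition}

\begin{proof}
Let $|E_n|=|B_1|$ and $P(E_n)\to4\pi$. We show that $E_n$ is a ball for large $n$.

\noindent{\it Step 1: smooth convergence.}
By \eqref{sizes}, the diameters, $\lambda_n$ and $U_n$ are bounded. After
translations, $E_n\to B_1$ in $L^1$ by the equality case of the isoperimetric
inequality. As the perimeters converge, $\Sigma_n\to\pa B_1$ as varifolds, with
multiplicity one. By Theorem \ref{thC}(i), the convergence also holds in the
Hausdorff distance. In particular $B_{r_n}\subset E_n$ with $r_n\to1$, and by
comparison $v_n\le U_n(1-r_n/|x|)_+$. Since $\mu_n=\Delta v_n$, this gives
\[
\mu_n(B_s(x))\le Cs\sup_{B_{2s}(x)}v_n\le Cs(s+o(1))
\qquad\text{for }x\in\Sigma_n .
\]
Theorem \ref{thC}(iii), with a small fixed $s$, shows that $f_n$ and $H_n$ are
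uniformly bounded. By Allard's theorem \cite{All}, surfaces with bounded mean
curvature which converge to the sphere with multiplicity one are eventually
radial graphs, bounded in $C^{1,\alpha}$. Schauder estimates \cite{GT}, for $v_n$
and then for \eqref{EL}, give convergence to the sphere in $C^{2,\alpha}$, for a
smaller $\alpha$. By Theorem \ref{thA},
$\beta_n:=Q_n^2/4\pi\to\beta_\infty\in[0,2]$.

\noindent{\it Step 2: reduction.}
Let $\varphi\in C^{2,\alpha}(\pa B_1)$ be small and orthogonal to the spherical
harmonics of degree $0$ and $1$. Let $E_\varphi$ be the set bounded by the radial
graph of $1+\varphi$, dilated to have volume $|B_1|$. Put
$J(\varphi,\beta)=\F(E_\varphi)$, where $Q^2=4\pi\beta$. By the implicit function
theorem, $E_n$ is a translate of some $E_{\varphi_n}$ with $\varphi_n\to0$. This
$\varphi_n$ is a critical point of $J(\cdot,\beta_n)$ with nonnegative Hessian.

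The gradient of $J$ is a smooth map from $C^{2,\alpha}$ to $C^\alpha$. It vanishes
at $\varphi=0$, where its differential is the Fredholm operator \eqref{spec} on
the degrees $j\ge2$. If $\beta_\infty<2$ this operator is invertible, and
$\varphi_n=0$ for large $n$.

If $\beta_\infty=2$, the kernel consists of the functions $x\cdot Mx$,
$M\in\mathcal M$. The Lyapunov--Schmidt reduction gives a smooth family
$\varphi(M,\beta)=x\cdot Mx+O(|M|^2)$ containing all the small critical points.
The function $\hat J(M,\beta)=J(\varphi(M,\beta),\beta)$ is invariant under
rotations, so
\[
\hat J(M,\beta)=\hat J(0,\beta)+a(\beta)|M|^2+b(\beta)\tr M^3+O(|M|^4),
\]
and the expansion may be differentiated twice in $M$.

\noindent{\it Step 3: the cubic term.}
At $\beta=2$ the function $x\cdot Mx$ is in the kernel of the Hessian. So the
third derivative of $J$ is the same along all curves with this initial velocity,
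and we use the curve $e^{tM}B_1$. By \eqref{trace}, $\dot\mu_M=0$. By Lemma
\ref{transport} and \eqref{PW}, the energy along this curve is
\[
4\pi\big\langle|e^{-tM}\omega|\big\rangle
+8\pi\big\langle|e^{tM}\omega|^{-1}\big\rangle+O(t^4),
\]
where brackets denote the mean over the unit sphere. With
$m_k=\omega\cdot M^k\omega$ we have
$|e^{tM}\omega|^2=1+2tm_1+2t^2m_2+\frac43t^3m_3+O(t^4)$, and
\[
\langle m_3\rangle=\tfrac13\tr M^3,\qquad
\langle m_1m_2\rangle=\tfrac2{15}\tr M^3,\qquad
\langle m_1^3\rangle=\tfrac8{105}\tr M^3 .
\]
The coefficient of $t^3\tr M^3$ is therefore $-\frac8{63}$ in the first mean and
$-\frac4{315}$ in the second. Thus $b(2)=-64\pi/105\ne0$.

Let $M\ne0$ be a small critical point of $\hat J(\cdot,\beta)$, with $\beta$ near
$2$. On $\mathcal M$, the function $\tr M^3$ is harmonic and its gradient has
norm $\sqrt{3/2}\,|M|^2$. Hence $|a|\ge c|M|$ and
$2a|M|^2+3b\tr M^3=O(|M|^4)$. It follows that
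\[
\nabla^2\hat J[M,M]=-2a|M|^2+O(|M|^4),\qquad\Delta\hat J=10a+O(|M|^2).
\]
One of these two numbers is negative, so $M$ is not stable. Again $\varphi_n=0$
for large $n$.
\end{proof}

\begin{remark}
Steps 2 and 3 make rigorous the instability of the prolate and oblate branches
found in \cite{NB}. The new point is Step 1, where no closeness in a smooth norm
is assumed.
\end{remark}

We need the following standard lemma.

\begin{lemma}\label{sheets}
There is a universal $\eps_2>0$ with the following property. If a smooth properly
embedded surface in $B_r$ satisfies $|H|\le1/r$ and $\int|A|^2\le\eps_2$, then
each of its points in $B_{r/2}$ lies on a piece of the surface which is a graph
of slope at most $1$ over the tangent disc of radius $\eps_2r$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\eps_2\to0$. Choose a point which almost
minimizes the ratio between the largest such graph radius and the distance to
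$\pa B_r$, and rescale this radius to $1$. The graph radius is then bounded below
on larger and larger balls, while $H\to0$ and $\int|A|^2\to0$. By $W^{2,p}$
estimates, the sheets through the chosen points converge in $C^1_{\rm loc}$ to a
plane. This contradicts the normalization.
\end{proof}

\begin{proposition}\label{gap}
There is $\eta=\eta(\Theta)>0$ such that $E$ is a ball if
$W(E)\ge(2-\eta)P(E)$.
\end{proposition}

\begin{proof}
Let $0\in\Sigma_n$, $\diam E_n=1$ and $W(E_n)/P(E_n)\to2$. By Proposition
\ref{deficit}, it suffices to prove that $P(E_n)/P(B_{E_n})\to1$.

\noindent{\it Step 1: the limit.}
Let $\Sigma_n\to K$ in the Hausdorff distance, $\sigma_n\rightharpoonup\sigma$ and
$\mu_n\rightharpoonup\mu$. By \eqref{growth} and Theorem \ref{thC}(i), $K$ is the
support of $\sigma$ and $\H^2(K)>0$. We have $4\pi U_n^2\ge W(E_n)\ge c$, so
$U_n\to U>0$. By Corollary \ref{frost}, $v_n\to v$ locally uniformly. The
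function $v$ vanishes on $K$, is harmonic off $K$, and tends to $U$ at infinity.
So it is positive in the unbounded component $\Omega$ of $\R^3\setminus K$, and
zero elsewhere.

Call $x\in K$ \emph{good} if $f_n$ is bounded near $x$, uniformly in $n$. By
Theorem \ref{thC}(iii), a point which is not good satisfies
$\mu(\overline B_{2s}(x))\ge cs^{3/2}$ for all $s\le1$. These points form a closed
set of finite $\H^{3/2}$ measure. On the other hand $\H^2(\pa\Omega)>0$.
Otherwise $\R^3\setminus\pa\Omega$ would be connected, hence equal to $\Omega$,
and we would have $K=\pa\Omega$. So $\pa\Omega$ contains infinitely many good
points. The points at which some ball contained in $\Omega$ touches $\pa\Omega$
are dense in $\pa\Omega$. Hence there are two good points $y_1\ne y_2$ with such
a touching ball.

\noindent{\it Step 2: a single smooth sheet.}
For small $\rho$, let $\psi_i$ be the logarithmic cutoff which equals $1$ on
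$B_{\rho^2}(y_i)$ and $0$ outside $B_\rho(y_i)$. By \eqref{two} and
\eqref{growth}, one of the two points, say $y$, satisfies
\[
\int_{B_{\rho^2}(y)}|A_n|^2\,d\sigma_n\le\frac C{|\log\rho|}+C'\rho^2\le\eps_2 ,
\]
where $C'$ depends on the bound for $f_n$ near $y_1,y_2$. By Lemma \ref{sheets}
and \eqref{growth}, near $y$ the surface $\Sigma_n$ consists of boundedly many
graphs, bounded in $C^{1,\alpha}$. The limit graphs through $y$ are tangent to the
touching ball. Choose the vertical direction pointing to its center. In a small
cylinder around $y$, the surface $\Sigma_n$ is then a union of graphs
$g_n^1>\dots>g_n^l$, which converge in $C^1$ to graphs $g^1\ge\dots\ge g^l$
through $y$.

The region above $g^1$ lies in $\Omega$, so the region above $g_n^1$ lies outside
$E_n$. By boundary Schauder estimates, $f_n$ converges uniformly to $|\nabla v|$
on the top sheet. By Hopf's lemma, after shrinking the cylinder,
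$H_n\ge f_n^2\ge c'>0$ on this sheet. If $l\ge2$, the outer normal on the second
sheet points downwards, and $H_n\ge0$ there. In the limit,
\[
-\dive\frac{\nabla g^1}{\sqrt{1+|\nabla g^1|^2}}\ge c'>0\ge
-\dive\frac{\nabla g^2}{\sqrt{1+|\nabla g^2|^2}} .
\]
Since $g^1\ge g^2$ with equality at $y$, this contradicts the strong maximum
principle. So $l=1$, and $E_n$ contains the part of the cylinder below $g_n^1$.
In particular $|E_n|$ stays away from zero, and $\lambda_n\to0$ by \eqref{poh}. By
Schauder estimates, the sheets converge smoothly to a connected surface $S$ on
which $H=|\nabla v|^2>0$.

\noindent{\it Step 3: the sheet is spherical.}
Let $\phi\in C_c^\infty(S)$ have mean zero, and let $\phi_n\to\phi$ be functions
of mean zero on the sheets. By \eqref{loc}, $\S(\phi_n)$ is bounded. By
\eqref{trace}, $\S(\phi_{M_i})\to0$ and $\|\dot\mu_{M_i}\|\to0$ on $E_n$. The
Cauchy--Schwarz inequality for $\S$ gives $\int\phi_nL\phi_{M_i}\,d\sigma_n\to0$.
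Also $\int f_n\phi_n\,d\dot\mu_{M_i}\to0$, because $f_n\phi_n$ extends to a
function supported in the cylinder and bounded in $C^1$. Passing to the limit in
\eqref{LM}, we find $\int_S\phi\,M_i:\mathring A=0$.

Thus $\mathring A$ is a constant matrix on $S$. If it were nonzero, its kernel
would be the normal line, and $S$ would be flat. So $\mathring A=0$, and $S$ is
part of a sphere, say $\pa B_R$, with $|\nabla v|^2=2/R$ on $S$.

\noindent{\it Step 4: conclusion.}
The harmonic functions $v$ and $\sqrt{2R}\,(1-R/|x|)$ have the same Cauchy data
on $S$, so they agree in $\Omega\setminus\{0\}$. It follows that
$\Omega=\{|x|>R\}$, $U=\sqrt{2R}$ and $\mu(\R^3)=4\pi RU$. Hence
$W(E_n)\to8\pi R^2$ and $P(E_n)\to4\pi R^2$.

As $\mu$ is uniform on $\pa B_R$, every point of $K$ is good, and $H_n$ is
uniformly bounded. By the monotonicity formula, $\sigma$ has density at least $1$
at each point of $K\supset\pa B_R$. Its mass is $4\pi R^2$, so $K=\pa B_R$. Since
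$|E_n|$ stays away from zero, we get $|E_n|\to|B_R|$. Thus
$P(E_n)/P(B_{E_n})\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB} and Corollary \ref{corB}]
A stable ball has $Q\le Q_R$ by \eqref{spec}. Assume that $E$ is not a ball.
Propositions \ref{deficit} and \ref{gap} give the bounds on $P(E)/P(B_E)$ and on
$W/P$. By \eqref{poh} and \eqref{sizes},
\[
|E|=\frac{2P-W}{3\lambda}\ge cD^3 .
\]
Since $W\ge Q^2/D$, Theorem \ref{thA} gives $Q^2\le2PD\le CD^3\le C|E|$. This is
the upper bound on $Q/Q_R$.

Suppose that the lower bound fails. Then there is a sequence of drops, none of
them a ball, with $D=1$ and $Q\to0$. We omit the index. We have $|E|\ge c$ and
$W\to0$, and $\sup f\to0$ by Theorem \ref{thC}(iii). We use the test function of
Barbosa and do Carmo \cite{BdC}. Let $h=x\cdot\nu$ and $\kappa=P/(3|E|)$, so that
$1-\kappa h$ has mean zero. By \eqref{poh} and \eqref{EL}, $\lambda=2\kappa+o(1)$
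and $H=2\kappa+o(1)$ uniformly. Dilating at fixed charge shows that
$Lh=4f^2-H=-2\kappa+o(1)$. By \eqref{loc} and the Gauss--Bonnet theorem,
\[
\S(1)\le-\int|A|^2\,d\sigma+o(1)\le8\pi-4\kappa^2P+o(1).
\]
Therefore
\[
0\le\S(1-\kappa h)=\S(1)-2\kappa\int Lh\,d\sigma+\kappa^2\int hLh\,d\sigma
\le8\pi-2\kappa^2P+o(1).
\]
This says that $P^3\le36\pi|E|^2+o(1)$, which contradicts Proposition
\ref{deficit}. Theorem \ref{thB} is proved, and Corollary \ref{corB} follows from
it and Lemma \ref{star}.
\end{proof}

\end{document}
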